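\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\bI}{\mathbf I}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\adj}{adj}

\begin{document}
\title{Weaver's conjecture $KS_2$ with constant $20/7$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Weaver's conjecture $KS_2$ holds for every $\eta\ge 20/7$. Bownik, Casazza, Marcus, and Speegle \cite{BCMS} obtained it for $\eta>4$. The result comes from a root bound for mixed characteristic polynomials of rank two matrices of norm at most $7/20$. We show that no such bound holds for norm $3/8$, and we give an application to the Feichtinger conjecture.
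\end{abstract}
\maketitle

\section{Introduction}

This paper asks how redundant a tight frame has to be before it splits into two frames with bounds independent of the dimension. Weaver's conjecture $KS_2$ \cite{We} asserts that some finite frame bound $\eta$ suffices for vectors in the unit ball. Marcus, Spielman, and Srivastava \cite{MSS} proved it for $\eta>(2+\sqrt2)^2$, and so settled the Kadison--Singer problem. It fails for $\eta=2$ \cite{CEKP}. The range $\eta>4$ is a consequence of the following result \cite[Theorem 1.2]{BCMS}.

\begin{theorem}[Bownik--Casazza--Marcus--Speegle]\label{thm:old}
Let $v_1,\dots,v_m$ be independent two-valued random vectors in $\C^d$ with $\sum_i\E[v_iv_i^*]=\bI$ and $\Tr\E[v_iv_i^*]\le\epsilon<1/2$. Then $\|\sum_iv_iv_i^*\|\le1+2\sqrt{\epsilon(1-\epsilon)}$ with positive probability.
\end{theorem}

Taking the likelier value of each $v_i$ always gives the bound $2$, and Theorem \ref{thm:old} degenerates to this bound as $\epsilon\to1/2$. In Weaver's problem the norm of $\E[v_iv_i^*]$ is half of its trace, so the theorem covers norms below $1/4$. We extend the range to norms up to $7/20$, and hence to traces up to $7/10$. Throughout the paper, $\ve_0=10^{-7}$.

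\begin{theorem}\label{thm:new}
Let $v_1,\dots,v_m$ be independent random vectors in $\C^d$, each taking at most two values. Suppose that
\[
\sum_{i=1}^m\E[v_iv_i^*]=\bI
\qquad\text{and}\qquad
\big\|\E[v_iv_i^*]\big\|\le\frac7{20}\quad\text{for all }i.
\]
Then $\|\sum_{i}v_iv_i^*\|\le2-\ve_0$ with positive probability.
\end{theorem}

\begin{corollary}\label{cor:KS2}
Let $\eta\ge20/7=2.857\ldots$, and let $u_1,\dots,u_m\in\C^d$ satisfy $\|u_i\|\le1$ and $\sum_iu_iu_i^*=\eta\bI$. Then $[m]=\{1,\dots,m\}$ has a partition into sets $I_1,I_2$ with
\[
\bigg\|\sum_{i\in I_k}u_iu_i^*\bigg\|\le\Big(1-\frac{\ve_0}2\Big)\eta,\qquad k=1,2.
\]
\end{corollary}

To our knowledge, $\eta>4$ is the best published range. The root bounds of Ravichandran and Leake \cite{RL} and of Xu, Xu, and Zhu \cite{XuXZ} agree with \cite{BCMS} for partitions of vectors into two sets. The discrepancy bounds of \cite{KLS,XieXZ}, and the recent algorithmic ones of \cite{EJ,JSS}, have the form $C\sqrt\eta$ with $C\ge3$, so they yield $KS_2$ only for $\eta>C^2$. Our gain is in the range of $\eta$. The gap $\ve_0$ is small, and we have not tried to optimize it.

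Corollary \ref{cor:KS2} also enlarges the class of sequences for which two sets suffice in the Feichtinger conjecture. The corresponding condition in \cite{BCMS} is $\inf_i\|\phi_i\|^2>3/4$.

\begin{corollary}\label{cor:fei}
Every countable Bessel sequence $\{\phi_i\}$ with bound $1$ and $\|\phi_i\|^2\ge13/20$ is a union of two Riesz sequences with lower bound $\ve_0/2$.
\end{corollary}

\subsection{Review of the polynomial method}\label{review}
For positive semidefinite matrices $A_1,\dots,A_m$ with sum $\bI$, the \emph{mixed characteristic polynomial} is
\[
\mu(x)=\prod_{i=1}^m(1-\partial_{y_i})\det\Big[\sum_{i=1}^my_iA_i\Big]\bigg|_{y_1=\dots=y_m=x}.
\]
We use the following facts from \cite[Section 4]{MSS}. The roots of $\mu$ are real. If $A_i=\E[v_iv_i^*]$ for independent, finitely supported $v_i$, then $\mu(x)=\E\det[x\bI-\sum_iv_iv_i^*]$, and with positive probability $\|\sum_iv_iv_i^*\|$ is at most the largest root of $\mu$. Theorem \ref{thm:new} therefore follows from our main technical result.

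\begin{theorem}\label{thm:mixed}
Let $A_1,\dots,A_m$ be positive semidefinite $d\times d$ matrices of rank at most $2$, with $\sum_iA_i=\bI$ and $\|A_i\|\le7/20$. Then all roots of $\mu$ lie in $[\ve_0,2-\ve_0]$.
\end{theorem}

The constant $7/20=0.35$ is close to the best possible.

\begin{theorem}\label{thm:limit}
With $3/8=0.375$ in place of $7/20$, Theorem \ref{thm:mixed} is false for every positive value of $\ve_0$. This is so even for the matrices $A_i=\frac38(u_iu_i^*\oplus u_iu_i^*)$ that arise in Weaver's problem.
\end{theorem}

Thus no estimate of the largest root of $\mu$ can prove $KS_2$ for $\eta=8/3$. We do not know whether Theorem \ref{thm:mixed} extends to every norm bound below $3/8$. Theorem \ref{thm:limit} is not a counterexample to $KS_2$, and we do not determine the optimal constant in $KS_2$.

The proofs in \cite{MSS,BCMS} start from a determinant and apply differential operators one at a time while controlling a barrier function. We first apply a part of every operator, all at once, and estimate the result by an inequality of Hodge--Riemann type. Only the remaining parts are applied one at a time.

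\subsection{Organization}
Section \ref{sec:adj} proves the Hodge--Riemann inequality. Section \ref{sec:poly} contains the lemmas on stable polynomials that govern a single step. Section \ref{sec:proof} combines them to prove Theorem \ref{thm:mixed} and its consequences. Theorem \ref{thm:limit} is proved in Section \ref{sec:limit}.

\section{The averaged adjugate and its properties}\label{sec:adj}

Fix $t>0$ and vectors $w_1,\dots,w_{2m}\in\C^d$. Group the indices into pairs $\{2i-1,2i\}$ and let $j'$ denote the partner of $j$. Put
\[
W_j=w_jw_j^*,\qquad B_i=W_{2i-1}+W_{2i},\qquad H_i=\sqrt t\,(W_{2i-1}-W_{2i}).
\]
For functions of a Hermitian matrix, $\partial_H$ is the derivative in the direction $H$. We write $\partial_j=\partial_{W_j}$ and let $\partial_0$ be the identity operator. With independent uniform signs $\sigma_i$, define
\[
P(M)=\E\det\Big[M+\sum_i\sigma_iH_i\Big],\qquad
\Gamma(M)=\E\adj\Big[M+\sum_i\sigma_iH_i\Big].
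\]
Then $\psi^*\Gamma\psi=\partial_{\psi\psi^*}P$. Minors are affine in rank one directions, so $\partial_j^2$ annihilates them for $j\ge1$. Averaging over $\sigma_i$ therefore acts on them as
\begin{equation}\label{eq:avg}
1-t\,\partial_{2i-1}\partial_{2i}=\exp(-t\,\partial_{2i-1}\partial_{2i})=1-\tfrac t2\,\partial_{B_i}^2 .
\end{equation}
In particular, $P$ and $\Gamma$ depend on the vectors only through the matrices $B_i$.

Call $M$ \emph{admissible} if $M+\sum_i\sigma_iH_i\succ0$ for all signs. For such $M$ we have $P(M)>0$ and $\Gamma(M)\succ0$. We also have $\partial_j\partial_k\Gamma(M)\succeq0$, because mixed discriminants of positive semidefinite matrices are nonnegative. On tuples $\zeta=(\zeta_0,\dots,\zeta_{2m})$ of vectors in $\C^d$, consider the Hermitian form
\[
\cQ(\zeta,\xi)=\sum_{j,k=0}^{2m}\zeta_j^*\,\partial_j\partial_k\Gamma(M)\,\xi_k .
\]

The next theorem is modelled on Timorin's mixed Hodge--Riemann relations \cite{Ti} in bidegree $(2,1)$. Equivalently, it says that $\Gamma$ is log concave in the sense of Nakano, a notion studied by Raufi \cite{Ra}. We prove it directly.

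\begin{theorem}\label{thm:HR}
If $M$ is admissible, then $\cQ$ has exactly $d$ positive eigenvalues.
\end{theorem}

\begin{proof}
Write $\iota\psi=(\psi,0,\dots,0)$. The form is positive definite on $\iota\C^d$, so it suffices to find a subspace of codimension at most $d$ on which it is nonpositive. We keep the list of vectors fixed and use induction on the number of terms $\sigma_iH_i$ included in the average.

Suppose that there are none. After a congruence we may assume $M=\bI$. Differentiating $\Gamma(M)=\det[M]M^{-1}$ gives
\[
\partial_j\partial_k\Gamma-(\partial_j\Gamma)(\partial_k\Gamma)=W_kW_j-\Tr(W_jW_k)\bI,\qquad j,k\ge1.
\]
On the subspace $\zeta_0=-\sum_{k\ge1}(\partial_k\Gamma)\zeta_k$ we thus have
\begin{align*}
\cQ(\zeta,\zeta)
&=-\sum_{j,k\ge1}(w_k^*w_j)\big[(w_j^*w_k)(\zeta_j^*\zeta_k)-(w_j^*\zeta_k)(\zeta_j^*w_k)\big]\\
&=-\Big\|\sum_{j\ge1}\overline{w_j}\otimes(w_j\wedge\zeta_j)\Big\|^2\le0 .
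\end{align*}

For the inductive step, condition on one sign $\sigma_i$. Then $\Gamma=\frac12(\Gamma_++\Gamma_-)$ and $\cQ=\frac12(\cQ_++\cQ_-)$, where the theorem holds for $\cQ_\pm$. Hence $\cQ_\pm$ is nonpositive on the $\cQ_\pm$-orthogonal complement of $\iota\C^d$. Minors are at most quadratic in the direction $H_i$, so $\partial_{H_i}\Gamma=\frac12(\Gamma_+-\Gamma_-)$ identically in $M$.

Let $\jmath\psi$ be the tuple with $\sqrt t\,\psi$ in position $2i-1$, with $-\sqrt t\,\psi$ in position $2i$, and with zeros elsewhere. Then
\[
\cQ(\jmath\psi,\zeta)=\tfrac12(\cQ_+-\cQ_-)(\iota\psi,\zeta),\qquad
\cQ(\jmath\psi,\jmath\psi)=-2t\,\psi^*(\partial_{2i-1}\partial_{2i}\Gamma)\psi\le0 .
\]
Let $J=\jmath\C^d$, and let $\mathcal N$ be the $\cQ$-orthogonal complement of $\iota\C^d+J$. By the first identity, $\mathcal N$ is orthogonal to $\iota\C^d$ for both $\cQ_+$ and $\cQ_-$. So both forms are nonpositive on $\mathcal N$, and $\cQ$ is nonpositive on $J+\mathcal N$.

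It remains to count dimensions. If $\zeta\in J\cap\mathcal N$, then $\cQ(\zeta,\zeta)=0$, and hence $\cQ_\pm(\zeta,\zeta)=0$. By the Cauchy--Schwarz inequality on the $\cQ_\pm$-orthogonal complement of $\iota\C^d$, the tuple $\zeta$ lies in the kernels of $\cQ_\pm$, and so in the kernel of $\cQ$. With $r=\dim(J\cap\mathcal N)$, it follows that $\mathcal N$ has codimension at most $2d-r$. Therefore $J+\mathcal N$ has codimension at most $(2d-r)-(d-r)=d$.
\end{proof}

For admissible $M$, put
\[
G=\frac{\Gamma(M)}{P(M)},\qquad g_j=w_j^*Gw_j=\frac{\partial_jP(M)}{P(M)},\qquad e_j=\frac{\partial_j\partial_{j'}P(M)}{P(M)}.
\]
Multiplying the $d\times2$ matrix $(w_{2i-1},w_{2i})$ by a unitary on the right changes neither $B_i$ nor $G$. We can therefore arrange that
\begin{equation}\label{eq:orth}
w_j^*Gw_{j'}=0\qquad\text{for all }j.
\end{equation}
The next lemma compares $G$ with the inverse of an explicit matrix $L$. A similar crossed correction term appears in the potential of Ezeunala and Jiang \cite{EJ}; see also \cite{JSS}.

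\begin{lemma}\label{lem:local}
Let $M$ be admissible, assume \eqref{eq:orth}, and suppose that
\[
L=M-t\sum_{j=1}^{2m}g_{j'}W_j
\]
is positive definite. If $w_k\ne0$, then $R=1/(w_k^*L^{-1}w_k)$ satisfies
\begin{equation}\label{eq:local}
Rg_k\le1\qquad\text{and}\qquad Re_k^2\le g_{k'}(2e_k-g_kg_{k'}).
\end{equation}
\end{lemma}

\begin{proof}
Apply $\exp(-t\sum_i\partial_{2i-1}\partial_{2i})$ to the identity $M\adj[M]=\det[M]\bI$. By Leibniz's rule and \eqref{eq:avg}, we get the first identity below. The second is its derivative in the direction $W_l$:
\begin{align*}
M\Gamma-t\sum_{j\ge1}W_{j'}\,\partial_j\Gamma&=P\,\bI,\\
M\partial_l\Gamma-t\sum_{j\ge1}W_{j'}\,\partial_j\partial_l\Gamma&=P\,(g_l\bI-W_lG).
\end{align*}
For $\psi\in\C^d$, define the tuple $\hat\psi$ by $\hat\psi_0=M\psi$ and $\hat\psi_j=-tW_{j'}\psi$. The two identities say that
\[
\cQ(\hat\psi,\zeta)=P\,\psi^*T\zeta,\qquad\text{where}\quad T\zeta=\zeta_0+\sum_{l\ge1}(g_l\bI-W_lG)\zeta_l .
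\]
By \eqref{eq:orth}, $T\hat\psi=L\psi$. So the tuples $\hat\psi$ form a $d$-dimensional positive definite subspace. By Theorem \ref{thm:HR}, $\cQ$ is nonpositive on its orthogonal complement. That complement contains $\zeta-\hat\psi$ for $\psi=L^{-1}T\zeta$, whence
\[
\cQ(\zeta,\zeta)\le P\,(T\zeta)^*L^{-1}(T\zeta).
\]
Take $\zeta_0=\alpha w_k$ and $\zeta_{k'}=\beta w_k$ with $\alpha,\beta$ real, and let the other entries vanish. We obtain
\[
R(\alpha^2g_k+2\alpha\beta e_k)\le(\alpha+\beta g_{k'})^2 .
\]
Setting $\beta=0$ gives the first inequality. The discriminant condition is $(1-Rg_k)g_{k'}^2\ge(g_{k'}-Re_k)^2$, which is the second.
\end{proof}

\section{Application to stable polynomials}\label{sec:poly}

A real polynomial is \emph{real stable} if it has no zero with all coordinates in the open upper half-plane. A real point $\omega$ is \emph{above the roots} of $p$ if $p(\omega')>0$ whenever $\omega'\ge\omega$ coordinatewise. The \emph{barrier function} in a variable $y$ is $\Phi^y=\partial_yp/p$. We need three known facts.
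\begin{itemize}
\item[(F1)] For positive semidefinite $B_i$, the polynomial $\det[x\bI+\sum_iz_iB_i]$ is real stable and has nonnegative coefficients. If $p$ is real stable, then so is $p+\nu\,\partial_yp$, where $\nu$ is a new variable. Giving a variable a real value yields a real stable polynomial or zero. See \cite{LS} and \cite[Section 3]{MSS}.
\item[(F2)] Above the roots of a real stable polynomial, each barrier function is nonincreasing in each variable \cite[Lemma 5.8]{MSS}.
\item[(F3)] If $Q(s,z)$ is real stable and $(0,0)$ is above its roots, then $Q=Q(0,0)\det[\bI+sA+zB]$ for some positive semidefinite $A,B$. This form of the Helton--Vinnikov theorem \cite{HV} is \cite[Corollary 3.4]{BCMS}, after a congruence.
\end{itemize}

Given positive semidefinite $B_1,\dots,B_m$ of rank at most $2$, we work with the real stable polynomial
\begin{equation}\label{eq:p}
p(x,z,\nu)=\prod_{i=1}^m(1+\nu_i\partial_{z_i})\det\Big[x\bI+\sum_{i=1}^mz_iB_i\Big].
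\end{equation}
We call $(z_i,\nu_i)$ the \emph{position} of the index $i$.

\begin{definition}
The \emph{local polynomial} $q_i(s)$ at a point is obtained from $p$ by putting $i$ in position $(s,0)$ and keeping the other coordinates. The index $i$ is \emph{light} at that point if $q_i$ is a positive multiple of $(1+\alpha_1s)(1+\alpha_2s)$, where $\alpha_1,\alpha_2\ge0$ and $\alpha_1+\alpha_2\le1$.
\end{definition}

Note that $p=q_i(z_i)+\nu_iq_i'(z_i)$ and that $q_i$ does not depend on the position of $i$. A point with $x>0$ and nonnegative coordinates is above the roots. At such a point, $i$ is light if and only if $q_i'(0)\le q_i(0)$.

For scalars $z>-1$, $\nu>0$ and $\alpha\in[0,1]$, write $\ell q=q(z)+\nu q'(z)$ and define
\[
\varphi_{z,\nu}(\alpha)=\frac{\ell(s+\alpha s^2)}{\ell(1+\alpha s)}=z+\Big(\frac1\nu+\frac\alpha{1+\alpha z}\Big)^{-1}.
\]

\begin{lemma}\label{lem:move}
Suppose that a light index $i$ is moved from $(z,\nu)$ to $(z',\nu')$, where $\varphi_{z',\nu'}\ge\varphi_{z,\nu}\ge0$ on $[0,1]$. Then $\Phi^{\nu_j}$ does not increase for any $j\ne i$.
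\end{lemma}

\begin{proof}
Let $r(s)$ be the derivative of $q_i(s)$ with respect to $\nu_j$. By stability, $r/q_i$ maps the upper half-plane into the closed lower half-plane. Since $\deg r\le2$, its partial fraction expansion has the form
\[
\frac{r(s)}{q_i(s)}=\lambda_0-\frac{\lambda_1s}{1+\alpha_1s}-\frac{\lambda_2s}{1+\alpha_2s},\qquad\lambda_1,\lambda_2\ge0 .
\]
With $\varphi=\varphi_{z,\nu}$ this gives
\[
\Phi^{\nu_j}=\frac{\ell r}{\ell q_i}=\lambda_0-\frac{\lambda_1\varphi(\alpha_2)}{1+\alpha_1\varphi(\alpha_2)}-\frac{\lambda_2\varphi(\alpha_1)}{1+\alpha_2\varphi(\alpha_1)},
\]
which is nonincreasing in $\varphi\ge0$.
\end{proof}

From now on we fix
\[
f=\frac95,\qquad t=\frac94,\qquad\kappa=f^2-t=0.99,\qquad N=279 .
\]
On a quadratic $q=c_0+c_1s+c_2s^2$, the positions $(\frac3{10},\frac32)$ and $(0,N)$ act by the functionals
\[
\Lambda q=c_0+fc_1+\kappa c_2=q(f)-\tfrac t2q''\qquad\text{and}\qquad\Omega q=c_0+Nc_1 .
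\]
The difference $\varphi_{0,N}(\alpha)-\varphi_{3/10,3/2}(\alpha)$ has the sign of
\begin{equation}\label{eq:h}
\begin{aligned}
h(\alpha)&=N(1+f\alpha)-(f+\kappa\alpha)(1+N\alpha)\\
&=\kappa(280-\alpha-279\alpha^2)\ \ge\ 279.5\,\kappa\,(1-\alpha^2).
\end{aligned}
\end{equation}
This inequality holds for all real $\alpha$. We will show that replacing $\Lambda$ by $\Omega$ at one light index keeps a second index light. The proof rests on an elementary inequality.

\begin{lemma}\label{lem:elem}
If $\alpha_1,\alpha_2>0$ and $\beta_1,\beta_2\ge0$ satisfy
\[
\frac{\alpha_1}{1+\beta_1}+\frac{\alpha_2}{1+\beta_2}\le1\qquad\text{and}\qquad\frac{\beta_1}{1+\alpha_1}+\frac{\beta_2}{1+\alpha_2}\le1,
\]
then $S:=\alpha_1\beta_1(1-\alpha_2^2)+\alpha_2\beta_2(1-\alpha_1^2)\ge0$.
\end{lemma}

\begin{proof}
We may assume $(\beta_1,\beta_2)\ne0$. Scaling this vector up preserves the first hypothesis and the sign of $S$. So we may assume that the numbers $y_k=\beta_k/(1+\alpha_k)$ have sum $1$. Then
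\[
S=\alpha_1\alpha_2(1+\alpha_1)(1+\alpha_2)\Big(\frac{y_2}{\alpha_1}+\frac{y_1}{\alpha_2}-1\Big).
\]
By the first hypothesis, the numbers $x_k=(1+\beta_k)/\alpha_k-1$ are positive and $x_1x_2\ge1$. Put $u=y_1y_2\le1/4$ and $\xi=\sqrt{u/(2+u)}\le1/3$. The inequality of arithmetic and geometric means gives
\[
\frac{y_2}{\alpha_1}+\frac{y_1}{\alpha_2}
=\frac{y_2(x_1+y_2)}{1+y_1}+\frac{y_1(x_2+y_1)}{1+y_2}
\ge2\xi+\frac{2-5u}{2+u}=1+2\xi-6\xi^2\ge1.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:two}
Consider a point with $x>0$ and nonnegative coordinates. Suppose that distinct indices $i,j$ are light and are both in position $(\frac3{10},\frac32)$. Then $j$ is still light after $i$ is moved to $(0,N)$.
\end{lemma}

\begin{proof}
Put $i$ and $j$ in positions $(s,0)$ and $(z,0)$. By (F3), $p$ becomes a positive multiple of $Q(s,z)=\det[\bI+sA+zB]$. Since $Q$ is at most quadratic in $s$, we may take $A=\operatorname{diag}(\alpha_1,\alpha_2,0,\dots,0)$ with $\alpha_1\ge\alpha_2\ge0$, padding with zeros if necessary. Let $\beta_1=B_{11}$, $\beta_2=B_{22}$ and $\beta_0=\Tr B-\beta_1-\beta_2\ge0$. Then
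\begin{align*}
q(s)&:=Q(s,0)=(1+\alpha_1s)(1+\alpha_2s),\\
r(s)&:=\partial_zQ(s,0)=\beta_0q(s)+\beta_1(1+\alpha_2s)+\beta_2(1+\alpha_1s).
\end{align*}
Lightness of $j$ means $\Lambda r\le\Lambda q$. Suppose, for a contradiction, that $\Omega r>\Omega q$.

For every quadratic $g$ we have
\begin{equation}\label{eq:split}
\Lambda g=\kappa g(1)+(1-\kappa)g(0)+(f-\kappa)g'(0).
\end{equation}
As $(f-\kappa)/N<1-\kappa$, the functional $\Lambda$ is a positive combination of $\Omega$ and the evaluations at $0$ and $1$. Hence $r\le q$ at $0$ or at $1$. Since $r/q$ is nonincreasing, $r(1)\le q(1)$. This implies the second hypothesis of Lemma \ref{lem:elem}.

We claim that the quantity $S$ of that lemma is nonnegative. This is clear unless $\alpha_1>1$ and $\alpha_2>0$, which we now assume. Lightness of $i$ means $\Lambda g\ge0$ for
\[
g(z)=Q(0,z)-\partial_sQ(0,z)=Q(0,z)\big(1-\Tr[A(\bI+zB)^{-1}]\big).
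\]
If $g(0)\ge0$, then $g(1)\ge0$. So \eqref{eq:split} leaves two cases.

If $g(1)\ge0$, then $\sum_k\alpha_k/(1+\beta_k)\le\Tr[A(\bI+B)^{-1}]\le1$, and Lemma \ref{lem:elem} applies.

If $g'(0)\ge0$, then $r'(0)\le r(0)$, which gives $\beta_1(1-\alpha_2)\ge\beta_2(\alpha_1-1)\ge0$. Multiplying by $\alpha_1(1+\alpha_2)\ge\alpha_2(1+\alpha_1)$, we again get $S\ge0$.

Finally, a direct computation and \eqref{eq:h} yield
\[
(\Lambda r)(\Omega q)-(\Omega r)(\Lambda q)=\alpha_1\beta_1h(\alpha_2)+\alpha_2\beta_2h(\alpha_1)\ge279.5\,\kappa S\ge0 .
\]
Thus $\Omega r/\Omega q\le\Lambda r/\Lambda q\le1$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm:new}}\label{sec:proof}

The matrix $\E[v_iv_i^*]$ of a two-valued random vector has rank at most $2$. As explained in Section \ref{review}, Theorem \ref{thm:new} is therefore a consequence of Theorem \ref{thm:mixed}. We deduce the two corollaries first.

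\begin{proof}[Proof of Corollary \ref{cor:KS2}]
As in \cite{MSS}, let $v_i$ be $\sqrt{2/\eta}\,(u_i\oplus0)$ or $\sqrt{2/\eta}\,(0\oplus u_i)$, with equal probabilities. The matrices $\E[v_iv_i^*]=\eta^{-1}(u_iu_i^*\oplus u_iu_i^*)$ have sum $\bI$ and norm at most $7/20$. An outcome is a partition $I_1,I_2$, and the diagonal blocks of $\sum_iv_iv_i^*$ are $\frac2\eta\sum_{i\in I_k}u_iu_i^*$. Now apply Theorem \ref{thm:new}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:fei}]
By compactness of the space of $2$-colorings, it suffices to treat finite sequences. Let $K$ be the Gram matrix of $\{\phi_i\}$, so that $0\preceq K\preceq\bI$. Then $\bI-K$ is the Gram matrix of vectors $u_i$ with $\|u_i\|^2\le7/20$ and $\sum_iu_iu_i^*\preceq\bI$. Add short vectors to make this sum equal to $\bI$, rescale, and apply Corollary \ref{cor:KS2} with $\eta=20/7$. The two resulting principal submatrices of $\bI-K$ have norm at most $1-\ve_0/2$. Those of $K$ are therefore at least $(\ve_0/2)\bI$.
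\end{proof}

\subsection{Proof of Theorem \ref{thm:mixed}}
Fix $\gamma>0$. We use the polynomial \eqref{eq:p} with $B_i=\rho_iA_i$ for suitable weights $\rho_i$. The main task is to find a starting point at which all indices are light. The plain determinant will not do. For $\rho_i=1$, $x=0$ and all positions $(1,0)$, an index whose matrix has eigenvalues $\delta,\delta$ is light only when $\delta\le1/3$. We start instead from the positions $(\frac3{10},\frac32)$, where Section \ref{sec:adj} applies. We will need one numerical inequality, in which all decimals are exact.

\begin{lemma}\label{lem:num}
Let $a=\frac12-\Delta$ and $b=\frac12+\Delta$ with $\Delta\ge0$, and let $0<c\le ab$. Then
\[
(a+1.8c)(3.8c-1.26c^2-ab)<c^2(11.185-6.48c-2\Delta).
\]
\end{lemma}

\begin{proof}
If $\Delta\ge1/6$, then $b\ge2/3$, and the left side is at most
\[
\tfrac23(a+1.8c)(5.7c-a)\le\tfrac23(3.75c)^2=9.375c^2 .
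\]
Since $c\le\frac14-\Delta^2$, the right side is at least $c^2(9.565-2\Delta+6.48\Delta^2)>9.41c^2$.

Now let $\Delta\le1/6$. Put $\beta=0.5+1.8c$ and $D=-0.25+3.8c-1.26c^2$, so that the left side is $(\beta-\Delta)(D+\Delta^2)$. The right side minus the left side is
\[
E_0+\Delta\big(D-2c^2-\Delta(\beta-\Delta)\big)\ \ge\ E_0+\Delta\big(-\tfrac13+3.5c-3.26c^2\big),
\]
where $E_0=0.125-1.45c+4.975c^2-4.212c^3$. This lower bound is affine in $\Delta$, so we check the two endpoints, using $0<c\le1/4$. At $\Delta=0$,
\[
8E_0=(1-5.18c)^2(1-1.24c)+c^2(0.1212-0.423824c)>0 .
\]
At $\Delta=1/6$ the bound is at least $0.069-0.87c+3.3c^2$, which has negative discriminant.
\end{proof}

\begin{lemma}\label{lem:start}
There are weights $\rho_i\in[\frac12,1]$ such that every index is light at the point where $x=\gamma$ and all positions are $(\frac3{10},\frac32)$.
\end{lemma}

\begin{proof}
At this point $q_i'(0)/q_i(0)=\rho_i\tau_i(\rho)$, where $\tau_i$ is continuous and nonnegative on $[0,1]^m$. By Brouwer's theorem there is $\rho$ with $\rho_i=1/\max(1,\tau_i(\rho))$ for all $i$. These weights are positive, every index is light, and
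\begin{equation}\label{eq:tight}
q_i'(0)=q_i(0)\qquad\text{whenever }\rho_i<1 .
\end{equation}
We must show that $\rho_i\ge1/2$.

Use the notation of Section \ref{sec:adj} with $M=\gamma\bI+f\sum_iB_i$. This matrix is admissible because $f>\sqrt t$. Choose the vectors $w_j$ so that \eqref{eq:orth} holds. If $\{k,k'\}$ is the $i$th pair, write
\[
\E\det\Big[\gamma\bI+\sum_{l\ne i}(fB_l+\sigma_lH_l)+s'W_{k'}+sW_k\Big]=C(1+as'+bs+css'),
\]
where $C>0$ and $a,b,c\ge0$. By \eqref{eq:avg}, each sign average applies the functional $\Lambda$. So this polynomial is real stable by (F1), and it equals $q_i(s)$ for $s'=s$. Lightness gives $a+b\le1$. Real-rootedness on the lines $s'=\lambda s$, $\lambda>0$, gives $c\le ab$. Applying $1-t\partial_s\partial_{s'}$ and differentiating at $s=s'=f$, we find
\[
g_{k'}=\frac{a+fc}Z,\qquad g_k=\frac{b+fc}Z,\qquad e_k=\frac cZ,\qquad Z=1+f(a+b)+\kappa c .
\]
In particular,
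\[
g_k\le\frac{b(a+1/f)}{a+b+1/f}\le\frac{a+b+1/f}4\le\frac7{18}.
\]
Hence all the numbers $F_j=f-tg_{j'}$ lie in $[0.925,1.8]$, and $L=\gamma\bI+\sum_jF_jW_j$ is positive definite.

Choose $i$, and an element $k'$ of the $i$th pair, so that $\rho_iF_{k'}$ is as small as possible. It suffices to show that $\rho_i=1$, since then $1.8\rho_l\ge0.925$ for every $l$.

Suppose that $\rho_i<1$. Then $a+b=1$ by \eqref{eq:tight}. Also $F_{k'}\le F_k$, so $b=\frac12+\Delta$ with $\Delta\ge0$, and $w_k\ne0$. Minimality and the identity $\sum_lB_l/\rho_l=\bI$ give
\[
L\succeq\rho_iF_{k'}\bI+(F_k-F_{k'})W_k .
\]
Since $\|w_k\|^2\le\|B_i\|\le\frac7{20}\rho_i$, the number $R$ of Lemma \ref{lem:local} satisfies
\begin{equation}\label{eq:R}
R\ge\frac{\rho_iF_{k'}}{\|w_k\|^2}+F_k-F_{k'}\ge\frac{13}7F_{k'}+F_k .
\end{equation}

If $c=0$, the second inequality in \eqref{eq:local} forces $a=0$. Then $F_k=1.8$ and $g_k=1/2.8$. But \eqref{eq:R} gives $R>2.8$, contrary to the first inequality in \eqref{eq:local}.

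If $c>0$, we have $Z=2.8+0.99c$ and
\[
ZF_{k'}=3.915-2.268c-2.25\Delta,\qquad ZF_k=3.915-2.268c+2.25\Delta .
\]
Thus \eqref{eq:R} gives
\[
ZR\ge\tfrac{20}7(3.915-2.268c)-\tfrac{27}{14}\Delta\ge11.185-6.48c-2\Delta .
\]
On the other hand, the second inequality in \eqref{eq:local}, multiplied by $Z^3$, reads
\[
c^2ZR\le(a+1.8c)(3.8c-1.26c^2-ab).
\]
These two estimates contradict Lemma \ref{lem:num}.
\end{proof}

Fix the weights given by Lemma \ref{lem:start}. The next two lemmas move the indices to their final position.

\begin{lemma}\label{lem:middle}
At the point where $x=\gamma$ and all positions are $(0,N)$, we have $\Phi^{\nu_j}\le1/(N+1)$ for every $j$.
\end{lemma}

\begin{proof}
Start from the point of Lemma \ref{lem:start} and move the indices to $(0,N)$ one by one. All coordinates stay nonnegative. For an index $j$ in position $(0,N)$,
\[
\Phi^{\nu_j}=\frac{q_j'(0)}{q_j(0)+Nq_j'(0)},
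\]
so $j$ is light exactly when $\Phi^{\nu_j}\le1/(N+1)$. It is thus enough to check that all indices stay light at each move. The index being moved keeps its local polynomial. Those not yet moved stay light by Lemma \ref{lem:two}. Those already moved stay light by Lemma \ref{lem:move} and \eqref{eq:h}.
\end{proof}

\begin{lemma}\label{lem:end}
Let $\theta=1/2000$. The point where $x=\gamma$ and all positions are $(-\theta,2N)$ is above the roots of $p$.
\end{lemma}

\begin{proof}
Start from the point of Lemma \ref{lem:middle} and move the indices one by one. We show that the point stays above the roots and that $\Phi^{\nu_j}\le1/(N+1)$ for each $j$ not yet moved.

Let $i$ be the next index. Increase the coordinates other than $z_i,\nu_i$ by arbitrary nonnegative amounts. By (F2), for every $s\ge0$,
\[
q_i(s)+Nq_i'(s)>0\qquad\text{and}\qquad\frac{q_i'(s)}{q_i(s)+Nq_i'(s)}\le\frac1{N+1}.
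\]
Hence $q_i>0$ and $q_i'\le q_i$ on $[0,\infty)$. As $q_i$ is real-rooted, $i$ is light. Consequently $q_i(z)+\nu q_i'(z)>0$ for all $z>-1$ and $\nu\ge0$. So the new point is above the roots.

For $\alpha\in[0,1]$ we have $\alpha/(1-\theta\alpha)\le\alpha+2\theta$, and therefore
\[
\varphi_{-\theta,2N}(\alpha)-\varphi_{0,N}(\alpha)\ge-\theta+\frac{1/(2N)-2\theta}{(1+1/N)^2}>0 .
\]
By Lemma \ref{lem:move}, the remaining barrier bounds persist.
\end{proof}

To finish the proof of Theorem \ref{thm:mixed}, take $z_i=-\theta/(2\rho_i)\ge-\theta$ and $\nu_i=2N/\rho_i\ge2N$. By homogeneity of the determinant and Lemma \ref{lem:end},
\[
(-2N)^d\,\mu\Big(\frac{\theta/2-x}{2N}\Big)=p(x,z,\nu)>0\qquad\text{for all }x\ge\gamma .
\]
Since $\gamma>0$ was arbitrary, every root of $\mu$ is at least $\theta/(4N)>\ve_0$.

For a quadratic $q$ we have $q(y)-q'(y)=q(y-1)-\frac12q''$. Using this in each variable, we see that $\mu(1+x)$ contains only the powers $x^d,x^{d-2},\dots$. The roots of $\mu$ are thus symmetric about $1$, and so they are at most $2-\ve_0$. \qed

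\section{The limit of the polynomial method}\label{sec:limit}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
Let $n\ge3$, $a=\frac1{3(n-1)}$ and $b=1-a$. Take a rooted tree with all leaves at the same depth, in which the root has $4(n-1)$ children and every other internal vertex has $n$ children. Let $\{\mathbf e_v\}$ be an orthonormal basis indexed by its vertices, and put $E_v=\mathbf e_v\mathbf e_v^*$. Our frame $\{u_i\}$ consists of the two vectors $\sqrt a\,\mathbf e_v\pm\sqrt b\,\mathbf e_{v'}$ for each vertex $v$ and child $v'$, and the vector $\sqrt{2na}\,\mathbf e_v$ for each leaf $v$. Then $\|u_i\|\le1$ and $\sum_iu_iu_i^*=\frac83\bI$. Write $U_S=\sum_{i\in S}u_iu_i^*$.

A \emph{branch} with top $v$ is either the whole subtree at $v$, or one edge from $v$ to a child together with the subtree at that child. Restrict attention to the vectors and coordinates of a branch. For a subset $S$ of its vectors, write $\det[U_S+sE_v]=sX_S+Y_S$, and let
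\[
q(s)=\sum_S(sX_S+Y_S)(sX_{S^c}+Y_{S^c})=C(s^2+2ws+c).
\]
A set $S$ containing one vector from each edge shows that $C>0$. Clearly $w,c\ge0$. Up to a constant, $q$ is obtained by applying $\prod_i(1+\frac12\partial_{z_i})$ to $\det[sE_v+\sum_iz_iu_iu_i^*]^2$ at $z=0$. It is therefore real-rooted, and $c\le w^2$.

We follow $w$ up the tree. When branches are glued at a common top, $X=\prod_jX_j$ and $Y=\sum_jY_j\prod_{l\ne j}X_l$. So their values of $w$ add. When an edge is attached above the top, the new determinant is
\[
sY,\qquad s(Y+bX)+aY,\qquad\text{or}\qquad(s+2a)(Y+2bX),
\]
according as $S$ contains none, one or both of the new vectors. Summing over the four choices, the new value of $w$ is
\[
a\,\frac{2c+3bw}{2c+4bw+b^2}\le a\,\frac{2w^2+3bw}{2w^2+4bw+b^2}\le\frac{3aw}{w+b}.
\]
Since $3na=1+3a$, passing from the subtree at a vertex to the subtree at its parent (other than the root) replaces $w$ by at most $(1+3a)w/(w+b)$. This map is increasing, and its iterates on $(0,\infty)$ converge to $4a$. For a sufficiently deep tree we thus have $w\le5a$ at the children of the root, and $w\le20a/b\le24a$ at the root $o$. So the polynomial $q$ of the whole tree has a zero $s_0\in[-24a,0]$.

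Consider the real stable polynomial
\[
Q(x,s)=\sum_S\det[U_S+x(\bI-E_o)+sE_o]\,\det[U_{S^c}+x(\bI-E_o)+sE_o].
\]
It vanishes at $(0,s_0)$, and $(1,1)$ is above its roots. By (F3), it is a positive multiple of $\det[\bI+(x-1)A+(s-1)B]$ with $A,B\succeq0$. This matrix is singular at $(0,s_0)$, so it is not positive definite at $(s_0,s_0)$. Hence $Q(x,x)=0$ for some $x\ge s_0$.

For $A_i=\frac38(u_iu_i^*\oplus u_iu_i^*)$, the polynomial $Q(x,x)$ is a constant multiple of $\mu(-\frac34x)$. Therefore $\mu$ has a root at most $18a$ and, by symmetry, a root at least $2-18a$. Letting $n\to\infty$ completes the proof.
\end{proof}

\end{document}
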